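\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{center}
\textbf{\Large Maximal independent sets, transversals and well-orderings of the reals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\small Abstract}
\end{center}

\begin{center}
{\small Relative to $\aleph_1$ strongly compact cardinals, we show that $ZF+DC+$``every hypergraph on the reals has a maximal independent set'' does not imply that the reals can be well-ordered. In our model, $\RR$ has a transcendence basis over each of its subfields. Relative to $ZFC$ alone, we obtain a model of $ZF+DC$ with no well-ordering of the reals in which $\RR$ has a transcendence basis and every equivalence relation on $\RR$ has a transversal. We also obtain maximal independent sets for all hypergraphs in $L(\RR)$ without the inaccessible cardinal used by Schilhan.}\footnote{2020 Mathematics Subject Classification: 03E25, 03E35, 03E55, 03C75, 12F20.

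Keywords: transcendence basis, transversal, Teichm\"uller--Tukey lemma, well-ordering, symmetric extension, amalgamation.}
\end{center}

\textbf{\large Introduction}

Transcendence bases, Hamel bases, Vitali sets and mad families are all produced by one recursion: go through a well-ordering of the reals, and keep each real that causes no finite conflict with those already kept. To describe this uniformly, call a set $H$ of finite nonempty sets of reals a \emph{hypergraph}, call its members \emph{edges}, and call a set of reals \emph{independent} if it includes no edge. The recursion gives a maximal independent set. We identify an equivalence relation with the set of pairs of distinct equivalent reals, so that its maximal independent sets are its transversals. We identify a (finitary) matroid with the set of its finite dependent sets, so that its maximal independent sets are its bases.

A sequence of results shows that the well-ordering cannot be recovered from the outcome of the recursion when $H$ is definable:

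\textbf{Theorem ([BSWY]):} Cohen's model, in which the reals are not well-orderable, contains a Hamel basis.

\textbf{Theorem ([HwSh:1093]):} If $ZFC$ is consistent, then $ZF+DC$ has a model with a transcendence basis for $\RR$ and no well-ordering of $\RR$.

\textbf{Theorem ([Sc]):} If $ZF$ is consistent, then $ZF+DC_{\omega_1}$ has a model with no well-ordering of $\RR$ in which every projective hypergraph has a maximal independent set. Given an inaccessible cardinal, the same can be done for all hypergraphs in $L(\RR)$, and so for all equivalence relations in $L(\RR)$.

Schilhan's theorem is the strongest result of this kind that we know of. The hypergraphs it treats are definable from reals and ordinals. The maximal sets themselves, however, define further hypergraphs. For example, from a transcendence basis one defines many subfields of $\RR$, and may then ask for a transcendence basis over each of them. This leaves the following:

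\textbf{Question:} If \emph{every} hypergraph on the reals has a maximal independent set, must the reals be well-orderable? What if every equivalence relation on the reals has a transversal?

The first hypothesis is the Teichm\"uller--Tukey lemma for families of sets of reals. The two hypotheses are called $SC_{\RR}$ and $EQ_{\RR}$ in [Yo]. Neither of them yields a well-ordering:

\textbf{Main result:} Let $V\models ZFC$ and let $\theta$ be a regular uncountable cardinal. Each of the following statements holds in some symmetric extension of $V$ that satisfies $ZF+DC_{<\theta}+$``the reals cannot be well-ordered''. For (A) we assume that there are $\theta$ strongly compact cardinals above $\theta$. No large cardinals are needed for (B) or (C).

A. Every hypergraph on the reals has a maximal independent set.

B. Every equivalence relation on the reals has a transversal, and every matroid on the reals that belongs to $L(\RR)$ has a basis.

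C. Every hypergraph on the reals that belongs to $L(\RR)$ has a maximal independent set.

Cardinals $\leq\theta$ are preserved, and $DC_{<\aleph_1}$ is $DC$. Algebraic dependence is a Borel matroid, so all three models contain a transcendence basis for $\RR$. Thus (B) and (C) strengthen the theorem of Horowitz and Shelah under the same hypothesis. Compared with [Sc], (C) dispenses with the inaccessible, (B) dispenses with both the inaccessible and definability in the case of equivalence relations, and (A) dispenses with definability altogether. (Schilhan's models have other features, such as the Baire property for projective sets, which we don't claim for ours.)

Under (A), every surjective image of $\RR$ injects into $\RR$. Hence every field that is such an image has a transcendence basis over each subfield, every such vector space has a basis, and every such partial order has a maximal chain. One cannot replace $\RR$ by $\mathcal P(\RR)$ in (A) or (B), as transversals for all equivalence relations on $\mathcal P(\RR)$ do give a well-ordering of $\RR$ (see [Yo]). We don't know whether large cardinals are necessary for (A), even when it is restricted to matroids.

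The idea of the proof is to add Cohen reals together with a generic structure on their index set. The structure has a well-founded system of predicates, each of which names maximal independent sets for the hypergraphs that are existentially definable from earlier predicates. The central claim is that these structures can be amalgamated over existentially closed ones. Amalgamation rules out a well-ordering. It also implies that \emph{every} hypergraph of the final model is existentially definable from a small part of the structure, and so is taken care of by a later predicate.

Forcing with names for partial bases, and refuting a well-ordering by amalgamating a condition with a permuted copy, is the scheme of [HwSh:1093]. Related arguments appear in [BCSWY] and [Fa], and our closed conditions play the part of the balanced conditions of [LaZa]. The treatment of matroids in (B) is in the spirit of [BSWY]. Existentially closed models, and amalgamation over them by compactness, come from Robinson's model theory (see [Ho]). Cohen forcing is combined with a forcing for auxiliary structure in [HoSc], which builds on [Pi], and in the recent construction [OA] of a model of the partition principle without choice. The transitive model of [OA] has no new reals, so its reals are well-ordered.

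We use the standard facts on forcing and symmetric extensions from [Je, Chapters 14 and 15]. Reals are subsets of $\omega$, and $p\leq q$ means that $q$ is the stronger condition.

\textbf{\large Proof of the main result}

The three parts are proved together, and we refer to them as Cases A, B and C.

\textbf{Hypothesis 1:} $\theta$ is regular and uncountable, and $(\lambda_\alpha:\alpha<\theta)$ is an increasing sequence of regular cardinals above $\theta$ such that
\[
\nu<\lambda_\alpha\ \Rightarrow\ \nu^{\chi_\alpha}<\lambda_\alpha,
\qquad\text{where }\chi_\alpha=2^{\theta+\sup_{\beta<\alpha}\lambda_\beta}.
\]
In Case A each $\lambda_\alpha$ is strongly compact. In Cases B and C we take $\lambda_\alpha=(2^{\chi_\alpha})^+$. Let $\kappa=\sup_{\alpha<\theta}\lambda_\alpha$, a strong limit cardinal of cofinality $\theta$.

\textbf{Notation 2:} a. For an infinite set $S$, let $\QQ_S$ be the forcing of finite partial functions from $S\times\omega$ to $2$, let $\Nm(S)$ be the set of nice $\QQ_S$-names for reals, and let $\RR_S$ name the reals of the $\QQ_S$-extension. The \emph{support} of a condition or a nice name is the countable set of points of $S$ that it mentions. Injections act on conditions and names, and they preserve the truth value of statements such as $s\Vdash\sigma=\tau$.

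b. All structures have infinite domains. The domain of $p$ is $X_p$, and we write $\QQ_p,\Nm(p),\RR_p$ for $\QQ_{X_p},\Nm(X_p),\RR_{X_p}$. The substructure of $p$ on $D\cap X_p$ is $p|D$.

c. Our languages are relational, with symbols of infinite arity. We let relations and formulas take conditions and nice names over the domain as arguments. This is only an abbreviation. Such an object can be coded as $e(o)$, where $e:\omega\to X_p$ is injective and $o$ is one of the $2^{\aleph_0}$ conditions or nice names over $\omega$. So a relation with such arguments is a family of $2^{\aleph_0}$ ordinary relations, required not to depend on the choice of codes. A formula with such arguments is likewise a family of formulas, and it holds when it holds of some codes. An existential quantifier over conditions or names is a quantifier over $\omega$-tuples followed by a disjunction of length $2^{\aleph_0}$. Statements such as ``$t\subseteq s$'' and ``$s\Vdash\sigma=\tau$'' are expressed by quantifier-free formulas of size $2^{\aleph_0}$ that use only equality.

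d. $p\prec_\lambda q$ means that $p$ is a substructure of $q$, and every existential formula of $\mathcal L_{\lambda,\lambda}$ with parameters in $p$ that holds in $q$ holds in $p$.

\textbf{Definition 3:} A \emph{signature} is a well-founded partial order $u$ of cardinality $<\theta$. Its height $\hgt(u)$ is less than $\theta$, and we put $\lambda_u=\lambda_{\hgt(u)}$ and $\chi_u=\chi_{\hgt(u)}$. For $j\in u$, the initial segments $u_{<j}$ and $u_{\leq j}$ are signatures, and $\hgt(u_{<j})<\hgt(u)$. We define the following by induction on $\hgt(u)$.

a. The language $L_u$ has a symbol $I_{j,\varphi}(\bar x,s,\sigma)$ for each $j\in u$ and each allowed $u_{<j}$-rule $\varphi$. Here $\bar x$ is the tuple of parameter variables of $\varphi$, $s$ is a condition and $\sigma$ is a name.

b. A \emph{$u$-formula} is an existential formula of $\mathcal L_{\lambda_u,\lambda_u}$ in the language $L_u$. For $L_u$-structures, $p\prec q$ means $p\prec_{\lambda_u}q$.

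c. A \emph{$u$-rule} is a sequence $\varphi=(\varphi_n(\bar x,t,\sigma_1,\dots,\sigma_n):1\leq n<\omega)$ of $u$-formulas, where $\bar x$ has length $<\lambda_u$. It is \emph{pure} if it uses only equality. For an $L_u$-structure $p$ and a tuple $\bar a$ from $X_p$, we let $H^p_{\varphi,\bar a}$ be the $\QQ_p$-name of the hypergraph
\[
\bigl\{\{\sigma_1,\dots,\sigma_n\}: p\models\varphi_n(\bar a,t,\sigma_1,\dots,\sigma_n)\text{ for some $t$ in the generic filter}\bigr\}.
\]

d. In Case A every rule is \emph{allowed}. In Case C the pure rules are allowed. In Case B, $\varphi$ is allowed if one of the following holds:

\quad (B1) For all $p$ and $\bar a$, $H^p_{\varphi,\bar a}$ is forced to be an equivalence relation on $\RR_p$.

\quad (B2) $\varphi$ is pure and, for all $p$ and $\bar a$, $H^p_{\varphi,\bar a}$ is forced to be a matroid on $\RR_p$.

By induction, there are at most $2^{\lambda_u}$ $u$-formulas and $u$-rules, and $L_u$ has at most $\chi_u$ symbols, each of arity at most $\chi_u$. By Hypothesis 1, the atomic diagram of an $L_u$-structure of size $<\lambda_u$ has size $<\lambda_u$. If $v$ is an initial segment of $u$, then $L_v\subseteq L_u$, and we write $p\rest v$ for the reduct.

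\textbf{Definition 4:} a. By induction on $\hgt(u)$, an $L_u$-structure $p$ is a \emph{$u$-model} if for every $j\in u$:

\quad (i) $p\rest u_{<j}$ is a closed $u_{<j}$-model.

\quad (ii) For every allowed $u_{<j}$-rule $\varphi$ and every $\bar a$ from $X_p$, there is a $\QQ_p$-name $I^p_{j,\varphi,\bar a}$ of a maximal $H^p_{\varphi,\bar a}$-independent subset of $\RR_p$ such that
\[
p\models I_{j,\varphi}(\bar a,s,\sigma)\iff s\Vdash\sigma\in I^p_{j,\varphi,\bar a}.
\]
A $u$-model $p$ is \emph{closed} if $p\prec q$ for every $u$-model $q$ of which $p$ is a substructure.

b. A \emph{model} $p$ is a $u$-model for some signature $u=u_p$. We let $p\leq q$ iff $u_p$ is an initial segment of $u_q$ and $p$ is a substructure of $q\rest u_p$.

c. Let $\mathcal D$ be a set of models whose signatures are initial segments of $u$, let $j\in u$ and let $\mathcal D(j)=\{p\in\mathcal D:j\in u_p\}$. We say that $\mathcal D$ is \emph{good at $j$} if the following holds. Whenever $r$ is a closed $u_{<j}$-model above $p\rest u_{<j}$ for all $p\in\mathcal D(j)$, $\varphi$ is an allowed $u_{<j}$-rule and $\bar a$ is from $X_r$, it is forced by $\QQ_r$ that
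\[
\bigcup\{I^p_{j,\varphi,\bar a}:p\in\mathcal D(j),\ \bar a\subseteq X_p\}
\]
is $H^r_{\varphi,\bar a}$-independent.

Reducts of models to initial segments are models, and an $\emptyset$-model is just an infinite set. When $j,\varphi,\bar a$ are understood, we write $H^p$ and $I^p$. We say that $s$ \emph{witnesses the edge} $\{\rho_1,\dots,\rho_m\}$ in $p$ if there are $n$, $t\subseteq s$ and $\sigma_1,\dots,\sigma_n$ such that $p\models\varphi_n(\bar a,t,\bar\sigma)$ and $s\Vdash\{\sigma_1,\dots,\sigma_n\}=\{\rho_1,\dots,\rho_m\}$. If $\varphi$ is a $u$-rule, this is a $u$-formula in $\bar a,s,\bar\rho$. The set named by $\bar\rho$ belongs to $H^p$ exactly when some member of the generic filter witnesses it.

\textbf{Observation 5:} a. If $p\prec q$ are $L_u$-structures, $\varphi$ is a $u$-rule and $\bar a\subseteq X_p$, then $\QQ_q$ forces $H^p=H^q\cap[\RR_p]^{<\omega}$.

b. If $p\leq q$ are models, $j\in u_p$, $\varphi$ is an allowed $(u_p)_{<j}$-rule and $\bar a\subseteq X_p$, then $\QQ_q$ forces $I^p=I^q\cap\RR_p$.

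c. If $\{p\rest u_{\leq j}:p\in\mathcal D(j)\}$ is empty or directed, then $\mathcal D$ is good at $j$.

d. The union $p$ of an increasing chain $(p_\eta:\eta<\delta)$ of $u$-models with $cf(\delta)\geq\lambda_u$ is a $u$-model. If every $p_\eta$ is closed, then so is $p$.

\textbf{Proof:} a. Existential formulas pass upwards, so $H^p\subseteq H^q$. Suppose that $\bar\rho$ is from $\Nm(p)$ and that $s$ witnesses this edge in $q$. If $s'\in\QQ_p$ extends $s\rest X_p$, then in $q$ some extension of $s'$ witnesses the edge, namely $s\cup s'$. As $p\prec q$, some extension of $s'$ witnesses it in $p$. So $s\rest X_p$ forces it into $H^p$.

b. $I^q\cap\RR_p$ is $H^p$-independent and includes the maximal set $I^p$.

c. By (b), every finite subset of the union lies in a single $I^p$. As $p\rest u_{<j}$ is closed, (a) shows that $I^p$ is $H^r$-independent.

d. We use induction on $\hgt(u)$. Every tuple of length $<\lambda_u$ from $X_p$ lies in some $X_{p_\eta}$, so the second assertion follows from the first. Clause (i) for $p$ holds by the induction hypothesis. For clause (ii), let $I^p$ be the union of the $I^{p_\eta}$ with $\bar a\subseteq X_{p_\eta}$. It is independent by (c), and it is maximal because $\RR_p=\bigcup_\eta\RR_{p_\eta}$. By (b), $I^p\cap\RR_{p_\eta}=I^{p_\eta}$, so the equivalence in (ii) holds. $\square$

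\textbf{Claim 6:} If $\mathcal D$ is good at every $j\in u$, then there is a closed $u$-model above all members of $\mathcal D$.

\textbf{Proof:} We use induction on $\hgt(u)$, and first find an upper bound that need not be closed. If $u=\emptyset$, take an infinite set that includes all the domains. Otherwise, let $(j_\eta:\eta<\lambda_u)$ list each element of $u$ cofinally often. We choose $u_{\leq j_\eta}$-models $q_\eta$ such that, for $\mathcal D_\eta=\mathcal D\cup\{q_\zeta:\zeta<\eta\}$,
\[
p\rest(u_p\cap u_{\leq j_\eta})\leq q_\eta\quad\text{for all }p\in\mathcal D_\eta.
\]
In particular, $X_{q_\eta}$ will include the domains of all members of $\mathcal D_\eta$.

At stage $\eta$, the family $\mathcal D_\eta$ is good at every $i\in u$. Indeed, if no earlier $q_\zeta$ has $i$ in its signature, then $\mathcal D_\eta(i)=\mathcal D(i)$. Otherwise, the $u_{\leq i}$-reducts of such $q_\zeta$ form a chain above the reducts of the members of $\mathcal D(i)$, and Observation 5(c) applies. Let $j=j_\eta$. Goodness at $i$ depends only on $u_{\leq i}$-reducts, so the induction hypothesis gives a closed $u_{<j}$-model $r$ above $p\rest(u_p\cap u_{<j})$ for all $p\in\mathcal D_\eta$.

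For each allowed $u_{<j}$-rule $\varphi$ and each $\bar a$ from $X_r$, goodness at $j$ lets us choose a $\QQ_r$-name $I$ of a maximal $H^r$-independent set that includes $I^p$ whenever $p\in\mathcal D_\eta(j)$ and $\bar a\subseteq X_p$. These names expand $r$ to a $u_{\leq j}$-model $q_\eta$. For such $p$, maximality of $I^p$ gives $I\cap\RR_p=I^p$. Hence $p\rest u_{\leq j}$ is a substructure of $q_\eta$, as required.

For each $j$, the models $q_\eta\rest u_{\leq j}$ with $j\leq j_\eta$ form a chain of cofinality $\lambda_u$. By Observation 5(d), its union is a $u_{\leq j}$-model on $\bigcup_\eta X_{q_\eta}$. These unions agree on their common symbols, so together they form a $u$-model above $\mathcal D$.

In particular, every chain of $u$-models has an upper bound. Given a $u$-model $q$, go through all $u$-formulas with parameters in $q$. At each step pass to an extension satisfying the current formula if there is one, and take upper bounds at limits and at the end. We get $q'\geq q$ such that any of these formulas that holds in an extension of $q'$ holds in $q'$. Repeat this $\lambda_u$ times, again taking upper bounds at limits. The union is a $u$-model by Observation 5(d), and it is closed. $\square$

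As any infinite set may be added to $\mathcal D$, models have arbitrarily large extensions. Consequently, a closed $u$-model has size at least $\lambda_u$.

\textbf{Definition 7:} A signature $u$ \emph{has amalgamation} if, whenever $p,q_1,q_2$ are $u$-models with $p\prec q_1$, $p\leq q_2$ and $X_{q_1}\cap X_{q_2}=X_p$, there is a $u$-model above $q_1$ and $q_2$.

\textbf{Claim 8:} Assume that all signatures of height $<\hgt(u)$ have amalgamation, and let $q$ be a $u$-model.

a. If $p\prec_{\chi_u^+}q$, then $p$ is a $u$-model.

b. If $u$ has amalgamation too, $q$ is closed and $p\prec q$, then $p$ is a closed $u$-model.

c. Given finitely many $L_u$-structures $q_l$, a cardinal $\chi\geq\chi_u$ and an infinite set $Y\subseteq\bigcup_lX_{q_l}$, there is $D$ with $Y\subseteq D\subseteq\bigcup_lX_{q_l}$ and $|D|\leq|Y|^\chi$ such that $q_l|D\prec_{\chi^+}q_l$ for all $l$.

\textbf{Proof:} For (c), close $Y$ under witnesses in $\chi^+$ steps. We prove (a) and (b) together by induction on $\hgt(u)$.

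a. Let $j\in u$ and $v=u_{<j}$. As $\lambda_v\leq\chi_u$, we have $p\rest v\prec q\rest v$, so $p\rest v$ is a closed $v$-model by the induction hypothesis. Fix an allowed $v$-rule $\varphi$ and $\bar a\subseteq X_p$. Let $I^p$ be the name formed by the pairs $(s,\sigma)$ with $p\models I_{j,\varphi}(\bar a,s,\sigma)$. The density argument of Observation 5(a), applied to this atomic formula, shows that $I^p=I^q\cap\RR_p$ is forced. So $I^p$ is independent and the equivalence in (ii) holds. By the maximality of $I^q$, the following holds in $q$ for all $s$ and $\sigma$:

$(*)$ There is $s'\supseteq s$ such that either $I_{j,\varphi}(\bar a,s',\sigma)$ holds, or there are $m\geq0$ and $\rho_1,\dots,\rho_m$ such that $I_{j,\varphi}(\bar a,s',\rho_k)$ holds for all $k$ and $s'$ witnesses the edge $\{\sigma,\rho_1,\dots,\rho_m\}$.

This is an existential formula of $\mathcal L_{\chi_u^+,\chi_u^+}$. It therefore holds in $p$ for all $s$ and $\sigma$ over $X_p$, and so $I^p$ is forced to be maximal.

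b. By (a), $p$ is a $u$-model. Suppose that a $u$-formula with parameters in $p$ holds in a $u$-model $q'\geq p$, where wlog $X_{q'}\cap X_q=X_p$. It then holds in a common extension of $q$ and $q'$, hence in the closed model $q$, hence in $p$. $\square$

We now come to the heart of the argument, and to the only use of strong compactness.

\textbf{Main amalgamation claim 9:} Every signature has amalgamation.

\textbf{Proof in Case A:} We use the compactness theorem for a strongly compact $\lambda$: a set of $\mathcal L_{\lambda,\lambda}$-sentences has a model if each of its subsets of size $<\lambda$ has one (see [Je, Chapter 20]). Its proof, by an ultraproduct modulo a fine $\lambda$-complete ultrafilter, applies to relations of arity $<\lambda$.

\textbf{Subclaim:} The class of $u$-models is axiomatized by a set $T_u$ of $\mathcal L_{\lambda_u,\lambda_u}$-sentences.

Proof of Subclaim: We use induction on $\hgt(u)$. The conventions of Notation 2 are expressible. Let $j\in u$ and $v=u_{<j}$. Clause (ii) of Definition 4 amounts to the following three statements about each $\varphi$ and $\bar a$, all of which are expressible:

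\quad 1. If densely many $s'\supseteq s$ admit $t\subseteq s'$ and $\tau$ with $I_{j,\varphi}(\bar a,t,\tau)$ and $s'\Vdash\sigma=\tau$, then $I_{j,\varphi}(\bar a,s,\sigma)$.

\quad 2. No $s$ witnesses an edge $\{\rho_1,\dots,\rho_m\}$ with $I_{j,\varphi}(\bar a,s,\rho_k)$ for all $k$.

\quad 3. $(*)$ holds for all $s$ and $\sigma$.

For clause (i), given a $v$-formula $\psi(\bar y)$, let $\psi^\perp$ be the set of $v$-formulas $\psi'(\bar y)$ such that no tuple in a $v$-model satisfies $\psi\wedge\psi'$. We claim that a $v$-model $p$ is closed iff for every $\psi$ it satisfies
\[
\forall\bar y\,\Bigl(\psi(\bar y)\vee\bigvee_{\psi'\in\psi^\perp}\psi'(\bar y)\Bigr).
\]
These sentences imply closedness, because each $\psi'$ passes to extensions. Conversely, suppose that $p$ is closed and $\psi(\bar b)$ fails in $p$. Then $T_v$, $\psi(\bar b)$ and the atomic diagram of $p$ have no common model. By the strong compactness of $\lambda_v$, this remains true for a part of the diagram of size $<\lambda_v$. Quantifying out its constants other than $\bar b$, we obtain $\psi'\in\psi^\perp$ that holds of $\bar b$. As $2^{\lambda_v}<\lambda_u$, the displayed sentences belong to $\mathcal L_{\lambda_u,\lambda_u}$. This proves the subclaim.

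Let $p,q_1,q_2$ be as in Definition 7. Consider $T_u$ together with the atomic diagrams of $q_1$ and $q_2$ and the sentences $a\neq b$ for $a\in X_{q_1}\setminus X_p$ and $b\in X_{q_2}\setminus X_p$. Any part of this theory of size $<\lambda_u$ can be satisfied in $q_2$: since $p\prec q_1$, its constants from $X_{q_1}\setminus X_p$ can be reinterpreted inside $X_p$ so that its sentences from the diagram of $q_1$ hold. So the whole theory has a model, and a copy of that model lies above $q_1$ and $q_2$.

\textbf{Proof in Case B:} Call a finite set $\mathcal D$ of $u$-models a \emph{system} if for all $p,q\in\mathcal D$ there is a member $p\cap q$ of $\mathcal D$, with domain $X_p\cap X_q$, that is a substructure of both. We prove by induction on $\hgt(u)$ that every system has a closed $u$-model above it. This suffices, because $\{p,q_1,q_2\}$ in Definition 7 is a system.

By Claim 6, we only need to check that a system $\mathcal D$ is good at each $j\in u$. Let $v=u_{<j}$, let $r,\varphi,\bar a$ be as in Definition 4(c), and suppose that the union there is not forced to be independent. The members of $\mathcal D$ containing $\bar a$ form a system, so wlog all members contain $\bar a$.

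\emph{First suppose that $\varphi$ satisfies} (B1). There are $p_1,p_2\in\mathcal D$, names $\sigma_l\in\Nm(p_l)$ and $s\in\QQ_r$ such that $s$ witnesses the edge $\{\sigma_1,\sigma_2\}$ in $r$ and forces $\sigma_1\neq\sigma_2$ and $\sigma_l\in I^{p_l}$ $(l=1,2)$. Let $p_0=p_1\cap p_2$. We shall force the class of these two reals to meet $\RR_{p_0}$.

By Claim 8(a,c) for $v$ and by Hypothesis 1, there is $D\subseteq X_r$ of size $<\lambda_v$ such that:

\quad 1. $D$ includes $\bar a$ and the supports of $s,\sigma_1,\sigma_2$, and $s$ witnesses $\{\sigma_1,\sigma_2\}$ in $r|D$.

\quad 2. The substructures of $r$ on $D$, $A=D\cap X_{p_1}$, $B=D\cap X_{p_2}$ and $C=D\cap X_{p_0}=A\cap B$ are $v$-models.

The diagram of $r|B$ has size $<\lambda_v$ and $p_0\rest v$ is closed. So there is an embedding $e$ of $r|B$ into $p_0\rest v$ that fixes $C$ pointwise. Note that $e[B]\cap D=C$. Choose injections $f$ and $g$ with domain $D$ such that
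\[
f\rest B=id,\qquad g\rest B=e,\qquad f\rest A=g\rest A,
\]
and such that $f[D\setminus B]$ and $g[D\setminus B]$ are disjoint from $X_r$ and intersect exactly in $f[A\setminus C]$. Copy $r|D$ to $f[D]$ and to $g[D]$. We have
\[
X_r\cap f[D]=B,\qquad X_r\cap g[D]=e[B],\qquad f[D]\cap g[D]=f[A],
\]
and any two of these three intersections meet in $C$. Thus the $v$-models on $X_r$, $f[D]$, $g[D]$, $B$, $e[B]$, $f[A]$ and $C$ form a system. By the induction hypothesis, there is a closed $v$-model $r^*$ above all of them.

Now $s^*=s\cup f(s)\cup g(s)$ is a condition: $s$ and $f(s)$ agree on $B$, $s$ and $g(s)$ agree on $C$, and $f(s)$ and $g(s)$ agree on $f[A]$. Both $f$ and $g$ fix $\bar a$. So in $r^*$ the condition $s^*$ witnesses the edges
\[
\{\sigma_1,\sigma_2\},\qquad\{f(\sigma_1),\sigma_2\},\qquad\{f(\sigma_1),e(\sigma_2)\}.
\]
It therefore forces that $\sigma_1$, $\sigma_2$ and $e(\sigma_2)$ are $H^{r^*}$-equivalent. As $e(\sigma_2)\in\Nm(p_0)$, their class contains some $y\in I^{p_0}$. By Observation 5(a,b), $y$ belongs to both $I^{p_1}$ and $I^{p_2}$, and each of these sets meets the class only once. So $s^*$ forces $\sigma_1=y=\sigma_2$, a contradiction.

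\emph{Next suppose that $\varphi$ satisfies} (B2). In some $\QQ_r$-extension, $\bigcup_{p\in\mathcal D}I^p$ includes a circuit $K$. For each $y\in K$ choose a minimal $p(y)\in\mathcal D$ with $y\in I^{p(y)}$. Choose $x\in K$ such that $p=p(x)$ is maximal among the $p(y)$. If $p(y)\neq p$, then $p\cap p(y)$ is strictly below $p$, so $x\notin I^{p\cap p(y)}$. Hence there are $p,p_1,\dots,p_m\in\mathcal D$, a name $\rho$ and a finite tuple $\bar\rho$ from $\Nm(p)$, names $\sigma_i\in\Nm(p_i)$, and $s\in\QQ_r$ forcing:

\quad 1. $\rho\in I^p$, $\bar\rho\subseteq I^p\setminus\{\rho\}$, and $I^{p\cap p_i}\subseteq I^p\setminus\{\rho\}$ for all $i$.

\quad 2. $\rho$ is in the $H^r$-span of $\bar\rho,\sigma_1,\dots,\sigma_m$.

The first statement is already forced by $s\rest X_p$. Let $Y$ consist of the entries of $\bar a$ and the supports of $s$ and of all these names. Then $|Y|<\lambda_v$, and $Z=Y\setminus X_p$ is countable. Let $p_0$ be the least member of $\mathcal D$. As $p_0\rest v$ is closed, $X_{p_0}\setminus Y$ is infinite. Let $\pi$ be a permutation of $X_r$ that exchanges $Z$ with a subset of $X_{p_0}\setminus Y$ and fixes all other points.

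Since $\varphi$ is pure and $\pi$ fixes $\bar a$, it fixes $H^r$. It also fixes $\rho$, $\bar\rho$ and $s\rest X_p$. So $\pi(s)$ forces statement 1, and forces that $\rho$ is in the span of $\bar\rho,\pi(\sigma_1),\dots,\pi(\sigma_m)$. But $\pi(\sigma_i)\in\Nm(p\cap p_i)$, so $\pi(\sigma_i)$ is forced to be in the span of $I^{p\cap p_i}$. Thus $\pi(s)$ forces that $\rho$ is in the span of $I^p\setminus\{\rho\}$, contradicting the independence of $I^p$.

\textbf{Proof in Case C:} Let $p,q_1,q_2$ be as in Definition 7. By Claim 6, it suffices to show that $\{q_1,q_2\}$ is good at each $j$. Suppose that $r,\varphi,\bar a$ form a counterexample. Each $I^{q_l}$ is $H^r$-independent when it is defined, so $\bar a\subseteq X_{q_1}\cap X_{q_2}=X_p$. There are finite tuples $\bar\sigma$ from $\Nm(q_1)$ and $\bar\rho$ from $\Nm(q_2)$, and $s\in\QQ_r$ witnessing the edge $\bar\sigma\cup\bar\rho$, such that
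\[
s\rest X_{q_1}\Vdash\bar\sigma\subseteq I^{q_1}\qquad\text{and}\qquad s\rest X_{q_2}\Vdash\bar\rho\subseteq I^{q_2}.
\]
Let $Y$ consist of the entries of $\bar a$ and the supports of $s,\bar\sigma,\bar\rho$, and let $Z=(Y\cap X_{q_1})\setminus X_p$. Apply $p\prec q_1$ with the parameters $Y\cap X_p$. We get an injection $e:Z\to X_p\setminus Y$ such that, if $\pi$ is the permutation of $X_r$ that exchanges each $z\in Z$ with $e(z)$ and fixes the other points, then
\[
p\models I_{j,\varphi}(\bar a,\pi(s\rest X_{q_1}),\pi(\sigma))\quad\text{for every $\sigma$ in $\bar\sigma$}.
\]
Now $\pi$ fixes $\bar a$, $\bar\rho$ and $s\rest X_{q_2}$. As $\varphi$ is pure, $\pi(s)$ witnesses the edge $\pi(\bar\sigma)\cup\bar\rho$ in $r$. As $p\leq q_2$, it forces that this edge is included in $I^{q_2}$, a contradiction. $\square$

Claim 8 now applies to every signature. For the forcing argument we also need to amalgamate models of different signatures.

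\textbf{Conclusion 10:} a. Suppose that $p$ is closed, $p\leq q_1,q_2$, $u_{q_1}\cap u_{q_2}=u_p$ and $X_{q_1}\cap X_{q_2}=X_p$. Then some $(u_{q_1}\cup u_{q_2})$-model lies above $q_1$ and $q_2$.

b. If $q$ is closed and $v$ is an initial segment of $u_q$, then $q\rest v$ is closed.

\textbf{Proof:} a. The union of the two orders is a signature in which both are initial segments. By Claim 9, there is a $u_p$-model $r$ above $q_1\rest u_p$ and $q_2\rest u_p$. By Observation 5(c), $\{q_1,q_2,r\}$ is good at every index. Apply Claim 6.

b. Let $q'\geq q\rest v$ be a $v$-model. In the same way, $\{q,q'\}$ has a $u_q$-model above it. A $v$-formula with parameters in $q$ that holds in $q'$ holds in this model, and hence in $q$. $\square$

\textbf{Definition 11:} $\PP$ consists of the models $p$ such that the underlying set of $u_p$ is included in $\theta$ and $X_p\in[\kappa]^{<\kappa}$. It is ordered by $\leq$, with a least element adjoined.

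\textbf{Claim 12:} a. If fewer than $\theta$ conditions lie below a $u$-model, where $u\subseteq\theta$, then they lie below a closed condition with signature $u$.

b. Every increasing sequence in $\PP$ of length $<\theta$ has an upper bound.

c. If $p\in\PP$, $S\in[\kappa]^{<\kappa}$ and $u\subseteq\theta$ is a signature with $u_p$ as an initial segment, then there is a closed condition $q\geq p$ with $u_q=u$ and $S\subseteq X_q$.

d. The group $\Gamma=Sym(\theta)\times Sym(\kappa)$ acts by automorphisms on $\PP\times\QQ_\kappa$, and it preserves closedness.

\textbf{Proof:} a. By Claim 6, we may take the given $u$-model to be closed. The union of the domains of the conditions has size $<\kappa$, since $cf(\kappa)=\theta$. As $\kappa$ is a strong limit, Claim 8(b,c) with $\chi=\lambda_u$ gives a closed submodel of size $<\kappa$ that includes this union. Rename its other points as ordinals below $\kappa$.

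b. The union of the signatures is a signature. Apply Observation 5(c), Claim 6 and (a).

c. Apply the same facts to the family consisting of $p$ and the $\emptyset$-model $X_p\cup S$.

d. The first coordinate renames the elements of signatures, and so, recursively, the rules and the relation symbols. The second coordinate renames points of domains and Cohen coordinates. Definitions 3 and 4 are invariant under these renamings. $\square$

\textbf{Definition/Observation 13:} Let $G\times c\subseteq\PP\times\QQ_\kappa$ be generic over $V$. Let $V_1$ be the symmetric extension given by $\Gamma$ and the normal filter generated by the pointwise stabilizers of the pairs $(w,S)\in[\theta]^{<\theta}\times[\kappa]^{<\kappa}$. Then $V_1\models ZF+DC_{<\theta}$, cardinals $\leq\theta$ are preserved, and $V_1$ has the same reals as $V[c]$.

\textbf{Proof:} This is the usual argument (compare [Ka]). By Claim 12(b), the ccc of $\QQ_\kappa$ and Easton's lemma [Je, Lemma 15.19], every sequence of length $<\theta$ of elements of $V$ that lies in $V[G\times c]$ lies in $V[c]$. The names in $\Nm(\kappa)$ are hereditarily symmetric, so the assertions on cardinals and reals follow.

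Let $(x_\xi:\xi<\gamma)\in V[G\times c]$ be a sequence of elements of $V_1$, where $\gamma<\theta$. Choose hereditarily symmetric names for its terms. The sequence of these names is in $V[c]$. So in $V$ there are countable antichains $A_\xi\subseteq\QQ_\kappa$ that meet $c$, and hereditarily symmetric names $\dot x_{\xi,s}$ for $s\in A_\xi$, such that $\dot x_{\xi,s}$ evaluates to $x_\xi$ when $s\in c$. The filter is $\theta$-complete, so one of its groups fixes all these conditions and names. Hence the sequence is in $V_1$. As $V[G\times c]\models ZFC$, this closure gives $DC_{<\theta}$ in $V_1$. $\square$

We say that $p\in\PP$ \emph{supports} a name if the pointwise stabilizer of $(u_p,X_p)$ fixes it. By Claim 12(c), every element of $V_1$ has a name supported by a closed $p\in G$.

\textbf{Claim 14:} Suppose that $p\in\PP$ is closed and supports the names in a forcing statement $\psi$. If $q\geq p$ and $(q,s)\Vdash\psi$, then $(p,s\rest X_p)\Vdash\psi$.

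\textbf{Proof:} Otherwise, some $(q',s')\geq(p,s\rest X_p)$ forces $\neg\psi$. By Claim 12(c), wlog $s\in\QQ_q$ and $s'\in\QQ_{q'}$. Choose $\pi\in\Gamma$ fixing $u_p$ and $X_p$ pointwise such that $u_{\pi(q)}\cap u_{q'}=u_p$ and $X_{\pi(q)}\cap X_{q'}=X_p$. Then $(\pi(q),\pi(s))\Vdash\psi$. By Conclusion 10(a) and Claim 12(a), $\pi(q)$ and $q'$ are compatible. So are $\pi(s)$ and $s'$, because $\pi(s)\rest X_p=s\rest X_p\subseteq s'$. This is a contradiction. $\square$

Both halves of the main result follow from Claim 14.

\textbf{Claim 15:} In Cases A, B and C, the model $V_1$ satisfies (A), (B) and (C), respectively.

\textbf{Proof:} Let $H\in V_1$ be a hypergraph of the relevant kind. We first find $p\in G$, $\bar a\subseteq X_p$, $\alpha<\theta$ and a sequence $\varphi$ of formulas in the language $L_{u_p}$ such that:

\quad $(\oplus)_1$ $\varphi$ is an allowed $v$-rule whenever $u_p$ is an initial segment of $v$ and $\hgt(v)\geq\alpha$.

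\quad $(\oplus)_2$ $H=\bigcup\{H^q_{\varphi,\bar a}[c]:p\leq q\in G\}$.

Here $H^q_{\varphi,\bar a}$ is defined as in Definition 3(c), which makes sense for every $q\geq p$.

\emph{Arbitrary hypergraphs (Case A).} Let $\dot H$ be a name for $H$ supported by a closed $p\in G$. Let $u=u_p$, let $\bar a$ enumerate $X_p$ and let $\mu=|X_p|^{\lambda_u}<\kappa$. Let $\mathcal T_n$ be the set of triples $(r,t,\bar\sigma)$ such that $r\in\PP$ is a closed $u$-model above $p$ of size $\leq\mu$, $t\in\QQ_r$, $\bar\sigma\in\Nm(r)^n$ and
\[
(r,t)\Vdash\{\sigma_1,\dots,\sigma_n\}\in\dot H.
\]
As $p$ supports $\dot H$, the set $\mathcal T_n$ is invariant under the permutations of $\kappa$ that fix $X_p$ pointwise. Its members have at most $2^\mu$ isomorphism types over $\bar a$. Let $\varphi_n(\bar a,t,\bar\sigma)$ say that some substructure of the $L_u$-reduct, together with $t$ and $\bar\sigma$, has one of these types over $\bar a$. This is an existential formula of size at most $2^\mu$. So $(\oplus)_1$ holds once $\lambda_\alpha>2^\mu$.

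Suppose that $p\leq q\in G$, $t\in c$ and $q\models\varphi_n(\bar a,t,\bar\sigma)$, as witnessed by a substructure $r$. The witnessing isomorphism extends to a permutation of $\kappa$, so $(r,t,\bar\sigma)\in\mathcal T_n$. As $r\leq q$, we have $r\in G$. Thus $\bar\sigma$ names an edge of $H$.

Conversely, suppose that $\bar\sigma\in\Nm(\kappa)^n$ names an edge of $H$. This is forced by some $(q,t)\in G\times c$, where wlog $q\geq p$ is closed and $X_q$ includes the supports of $t$ and $\bar\sigma$. By Conclusion 10(b) and Claim 8(b,c), there is a closed $u$-model $r\prec q\rest u$ of size $\leq\mu$ whose domain includes $X_p$ and these supports. Claim 14, applied to $r$, gives $(r,t,\bar\sigma)\in\mathcal T_n$. So $q\models\varphi_n(\bar a,t,\bar\sigma)$, and $(\oplus)_2$ follows.

\emph{Equivalence relations (Case B).} The construction just given yields $\varphi$ satisfying $(\oplus)_2$ in this case too, but it need not be allowed. Let $\varphi^*_n$ be false for $n\neq2$. Let $\varphi_2^*(\bar x,s,\tau,\tau')$ say that $s\Vdash\tau\neq\tau'$, and that there are $k$ and names $\tau=\tau_0,\dots,\tau_k=\tau'$ such that $s$ witnesses each edge $\{\tau_i,\tau_{i+1}\}$ for $\varphi$ and $\bar x$. In every structure, $\varphi^*$ defines the equivalence relation generated by the two-element edges of $\varphi$, so it satisfies (B1). As $H$ is an equivalence relation, $(\oplus)_2$ remains true for $\varphi^*$.

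\emph{Hypergraphs in $L(\RR)$ (Case C, and matroids in Case B).} By Observation 13, $H$ is definable in $L(\RR)^{V[c]}$ from ordinals and a real. Let $\bar a$ be an injective $\omega$-sequence from $\kappa$ that covers the support of a nice name for this real, and take $p\in G$ with $\bar a\subseteq X_p$. Let $\dot H$ be the $\QQ_\kappa$-name given by the definition. If the definition fails to give a hypergraph (in Case B, a matroid), we let $\dot H$ be empty; the empty hypergraph is the free matroid.

The truth of $t\Vdash\{\sigma_1,\dots,\sigma_n\}\in\dot H$ depends only on the orbit of $(t,\bar\sigma)$ under the permutations of $\kappa$ that fix $\bar a$. There are at most $2^{\aleph_0}$ orbits. So this relation is defined by a pure formula $\varphi_n(\bar a,t,\bar\sigma)$ of size $2^{\aleph_0}$, which we take to be false for non-injective parameter tuples. Moreover, if $t$ forces this statement, then so does its restriction to the union of $\bar a$ and the supports of $\bar\sigma$, since its other coordinates can be moved off any given condition. Hence, for $\bar a\subseteq S\subseteq\kappa$, the hypergraph $H^S_{\varphi,\bar a}$ is forced to be the restriction of $\dot H$ to $\RR_S$. This gives $(\oplus)_2$, and also $(\oplus)_1$ in Case C.

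In Case B we must check (B2). For any infinite set $S$ and injective $\bar b$ from $S$, the hypergraph $H^S_{\varphi,\bar b}$ is the directed union of the $H^{S'}_{\varphi,\bar b}$ over the countable $S'$ with $\bar b\subseteq S'\subseteq S$. Copying such sets into $\kappa$ with $\bar b$ going to $\bar a$, we see that each $H^{S'}_{\varphi,\bar b}$ is forced to be a matroid and a restriction of the later ones. So the union is a matroid. For non-injective $\bar b$ we get the free matroid.

\emph{The maximal independent set.} Assume $(\oplus)_1$ and $(\oplus)_2$. By Claim 12(c), we can place a well-ordered chain of any length $<\theta$ on top of the signature of a condition. So there are $q_*\in G$ above $p$ and $j\in u_{q_*}$ such that $v=(u_{q_*})_{<j}$ includes $u_p$ and has height at least $\alpha$. Then $I_{j,\varphi}$ is a symbol of $L_{u_{q_*}}$. The name
\[
\dot I=\{((q,s),\sigma):q\geq q_*\text{ and }q\models I_{j,\varphi}(\bar a,s,\sigma)\}
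\]
is supported by $q_*$ and is hereditarily symmetric. So its value $I$ is in $V_1$. It is the directed union of the sets $I^q[c]$ for $q_*\leq q\in G$.

If $I$ included an edge of $H$, then by $(\oplus)_2$ and the directedness of $G$, some $I^q[c]$ would include an edge of $H^q[c]$, which is impossible. If $x\notin I$ is a real, choose $q\in G$ above $q_*$ with $x\in\RR_q[c]$. By the maximality of $I^q[c]$, the set $I^q[c]\cup\{x\}$ includes an edge of $H^q[c]\subseteq H$. Therefore $I$ is a maximal $H$-independent set. $\square$

\textbf{Claim 16:} In each of the three cases, the reals of $V_1$ cannot be well-ordered in $V_1$.

\textbf{Proof:} Suppose that $F\in V_1$ is an injection of the reals into the ordinals, and let $\dot F$ be a name for it supported by a closed $p\in G$. Let $x$ be a real and $\xi=F(x)$. By Claim 14,
\[
x=\{n:\text{for some }s\in c\cap\QQ_p,\ (p,s)\Vdash\exists y\,(\dot F(y)=\xi\wedge n\in y)\}.
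\]
So every real of $V_1$ belongs to $V[c\cap\QQ_p]$. This fails for the Cohen real at any coordinate in $\kappa\setminus X_p$. $\square$

Observation 13 and Claims 15 and 16 together give the main result.

\textbf{\large References}

[BCSWY] J\"org Brendle, Fabiana Castiblanco, Ralf Schindler, Liuzhen Wu and Liang Yu, A model with everything except for a well-ordering of the reals, arXiv:1809.10420

[BSWY] Mariam Beriashvili, Ralf Schindler, Liuzhen Wu and Liang Yu, Hamel bases and well-ordering the continuum, Proc. Amer. Math. Soc. 146 (2018), 3565--3573

[Fa] Azul Fatalini, Partitions of $\RR^3$ into unit circles with no well-ordering of the reals, arXiv:2501.03131

[Ho] Wilfrid Hodges, Model theory, Cambridge University Press, 1993

[HoSc] Peter Holy and Jonathan Schilhan, The ordering principle and higher dependent choice, arXiv:2510.14821

[HwSh:1093] Haim Horowitz and Saharon Shelah, Transcendence bases, well-orderings of the reals and the axiom of choice, arXiv:1901.01508

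[Je] Thomas Jech, Set theory, third millennium edition, Springer, 2003

[Ka] Asaf Karagila, Preserving dependent choice, arXiv:1810.11301

[LaZa] Paul Larson and Jind\v{r}ich Zapletal, Geometric set theory, American Mathematical Society, 2020

[OA] OpenAI, The Partition Principle does not imply Choice, preprint, 2026, github.com/openai/math

[Pi] David Pincus, Adding dependent choice, Ann. Math. Logic 11 (1977), 105--145

[Sc] Jonathan Schilhan, Maximal sets without choice, arXiv:2208.00923

[Yo] Yasuo Yoshinobu, Convex sets and axiom of choice, arXiv:2602.01739

\end{document}
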